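\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}{Question}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\f}{\mathfrak}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\ub}{\bar{\mathfrak u}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
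\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Optimal multiplicity bounds\\ for semisimple symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how often an irreducible representation of a connected linear semisimple Lie group $G$ can occur in the functions on a symmetric space $G/H$. Let $\f q$ be the tangent space of $G/H$. Let $N$ be the largest number of $H$-orbits in $\Ad(G)Y\cap\f q$, for $Y$ regular semisimple in $\f q$.

We prove that, for every such space, $N$ is exactly the largest multiplicity of an irreducible representation with regular infinitesimal character. If $\f q$ contains a regular element of the Lie algebra of $G$ and $H$ is the full fixed point group, we prove that $N$ is the largest multiplicity of any irreducible representation. This covers $G_\C/G_\R$ and all real forms of the symmetric spaces of maximal rank. No unitarity is assumed.
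\end{abstract}

\tableofcontents

\section{Introduction and statement of main results}

\noindent\textbf{1.1.}\enspace
Kobayashi \cite{Ko} derived a family of multiplicity-free theorems for $U(n)$ from a generalized Cartan decomposition, and pointed to infinite dimensional representations as the next subject. The principle behind that work is that the geometry of orbits controls multiplicities. For a non-compact group, however, even a symmetric space need not be multiplicity-free. The aim of this article is to find the geometric quantity that replaces the number one.

Let $G$ be the identity component of a real form of a connected complex semisimple group $G_\C$. Let $\sigma$ be an involution of $G_\C$ preserving $G$, and $H$ an open subgroup of $G^\sigma$. We put $X=G/H$ and write $\f g=\f h+\f q$ for the eigenspace decomposition of $\sigma$. We fix a Cartan involution $\theta$ commuting with $\sigma$, with decomposition $\f g=\f k+\f p$ and maximal compact subgroup $K$, and put $K_H=K\cap H$. The \emph{multiplicity} of a Harish-Chandra module $V$ is
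$$
 m(V):=\dim\Hom_{\f h,K_H}(V,\C)=\dim\Hom_G(V^\infty,C^\infty(X)).
$$
Here $V^\infty$ is the smooth globalization of moderate growth. The second equality is a theorem of van den Ban and Delorme \cite{BD}.

\medbreak\noindent\textbf{1.2.}\enspace
Earlier results on $m(V)$ are mainly of three kinds.

First, $m(V)$ is finite \cite{vdB}, and it is bounded as $V$ runs over the irreducible modules \cite{KO}. These theorems do not determine the best bound.

Second, the multiplicities of generic members of the series in the Plancherel formula are understood. Let $\f a_{\f q}$ be maximal abelian in $\f p\cap\f q$. The Cartan decomposition $G=K\exp(\f a_{\f q})H$ identifies $K\backslash G/H$ with a union of Weyl chambers, say $w(X)$ of them. A generic spherical representation in the most continuous series has multiplicity $w(X)$ (see \cite{BS}). This gives no upper bound at special parameters, where multiplicities may jump.

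Third, the Gelfand--Kazhdan method proves $m(V)\le1$ for many spaces \cite{AG,Ca}. It has recently settled van Dijk's conjecture for complex symmetric pairs, by work of Li--Xiao--Yu \cite{LXY} and Ge \cite{Ge}. That method is tied to multiplicity one. Precise bounds larger than one are known in individual cases, such as $GL(n,\C)/U(p,q)$, treated by Aizenbud and Lapid in an appendix to \cite{FLO}.

\medbreak\noindent\textbf{1.3.}\enspace
We are thus led to the following problem.

\begin{question}\label{q}
What is the maximum of $m(V)$ over all irreducible $V$? Can it be read off from orbits?
\end{question}

A semisimple $Y\in\f q$ is \emph{regular in $\f q$} if its centralizer in $\f q$ is a Cartan subspace. For such $Y$ we set
$$
 n(Y):=\#\bigl((\Ad(G)Y\cap\f q)/H\bigr),\qquad N(X):=\max_Y n(Y).
$$
The function $n$ is the analogue of the orbit count that gives the multiplicities of induced representations of nilpotent groups \cite{CGG}. We shall see that $w(X)\le N(X)<\infty$.

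\medbreak\noindent\textbf{1.4.}\enspace
Our first result applies to every $X$.

\begin{maintheorem}\label{A}
If $V$ is irreducible and has regular infinitesimal character, then $m(V)\le N(X)$. Equality holds for some such $V$.
\end{maintheorem}

\noindent\textbf{1.5.}\enspace
We say that $X$ is of \emph{quasi-split type} if $\f q$ contains a regular element of $\f g$. Equivalently, Cartan subspaces have abelian centralizers in $\f g$. For these spaces we answer Question~\ref{q} completely.

\begin{maintheorem}\label{B}
Let $X=G/G^\sigma$ be of quasi-split type. Then
$$
 \max\{m(V): V \text{ is irreducible}\}=N(X).
$$
\end{maintheorem}

\begin{rem}
The irreducible spaces of quasi-split type are the group manifolds, the spaces $G_\C/G_\R$, and all spaces whose complexification consists of one or two copies of one of the following pairs:
\begin{gather*}
(\f{sl}_n,\f{so}_n),\qquad (\f{sp}_{2n},\f{gl}_n),\qquad
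(\f{sl}_{p+q},\f s(\f{gl}_p+\f{gl}_q))\quad(|p-q|\le1),\\
(\f{so}_{p+q},\f{so}_p+\f{so}_q)\quad(|p-q|\le2),\qquad
\text{EI, EII, EV, EVIII, FI, G}.
\end{gather*}
For example, the largest multiplicity for $SL(p+q,\R)/SO(p,q)$ is $\binom{p+q}{p}$ (Example~\ref{ex1}).
\end{rem}

\begin{rem}
Theorem~\ref{B} is not a limiting case of Theorem~\ref{A}. It becomes false if $G^\sigma$ is replaced by its identity component (Example~\ref{ex2}).
\end{rem}

\begin{rem}
We do not know whether $m(V)\le N(G/G^\sigma)$ holds for singular infinitesimal characters when the space is not of quasi-split type. This part of Question~\ref{q} is left open.
\end{rem}

\noindent\textbf{1.6.}\enspace
For Theorem~\ref{A} we attach to $V$ one complex orbit in a generalized flag variety, and bound $m(V)$ by the number of real orbits in it. The tools are Flensted-Jensen duality, the Poisson transform and localization. The closest earlier work is that of Bien \cite{Bi}, who applied $\cD$-modules on this flag variety to symmetric spaces, above all to their discrete series.

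Localization is no longer an equivalence at singular parameters. For Theorem~\ref{B} we therefore use Vogan's theory of lowest $K$-types, which is uniform in the infinitesimal character. The main step compares multiplicities for $G$ and for a quasi-split Levi subgroup. It adapts the weight argument in Teleman's quantization theorem \cite{Te}, and the positivity that it needs comes from the temperedness inequality of Benoist and Kobayashi \cite{BK}.

\medbreak\noindent\textbf{1.7.}\enspace
Section~\ref{s2} expresses $N(X)$ through orbits on a flag variety. Theorem~\ref{A} is proved in Section~\ref{s3}. Sections~\ref{s4} and \ref{s5} contain the two steps towards Theorem~\ref{B}, which are combined in Section~\ref{s6}. Section~\ref{s7} gives examples.

For a $\theta$-stable subspace $\f e$ we write $\f e=\f e_{\f k}+\f e_{\f p}$ for its eigenspace decomposition, and likewise for elements.

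\section{Real orbits in a complex orbit}\label{s2}

We call $Y\in\f g$ \emph{normal} if $[Y_{\f k},Y_{\f p}]=0$.

\begin{lemma}\label{normal}
Every semisimple element of $\f q$ is $H$-conjugate to a normal one. If $Y$ is normal and regular in $\f q$, then $n(Y)=\#\bigl((\Ad(K)Y\cap\f q)/K_H\bigr)$.
\end{lemma}

\begin{proof}
Let $Y\in\f q$ be semisimple. The $H$-orbits in the closed set $\Ad(G)Y\cap\f q$ are open in it, because $[\f g,Y']\cap\f q=[\f h,Y']$ for $Y'\in\f q$. Hence they are closed. The minimal vectors are the normal elements, both for $G$ acting on $\f g$ and for $H$ acting on $\f q$. By \cite{RS}, the minimal vectors of a closed orbit form exactly one orbit of the maximal compact subgroup.
\end{proof}

Consider the dual real form $\f g^d=\f h^d+\f q^d$ and its subalgebra $\f k^d$, where
$$
 \f h^d=\f h_{\f k}+i\f h_{\f p},\qquad
 \f q^d=i\f q_{\f k}+\f q_{\f p},\qquad
 \f k^d=\f h_{\f k}+i\f q_{\f k}.
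$$
Let $G^d,H^d,K^d\subset G_\C$ be generated by $K_H$ and the corresponding analytic subgroups. Then $X^d=G^d/H^d$ is a Riemannian symmetric space. Let $\cP_\R$ be the manifold of minimal parabolic subalgebras of $\f g^d$. It is the real locus of a generalized flag variety $\cP$ of $G_\C$. For a $K_\C$-orbit $Q\subset\cP$ we put $Q_\R=Q\cap\cP_\R$. If this set is not empty, it is a real form of $Q$ and a finite union of open $K^d$-orbits.

For normal $Y\in\f q$ we put $Y^d=iY_{\f k}+Y_{\f p}$. If $Y^d$ is regular in $\f q^d$, the non-negative eigenspaces of $\ad Y^d$ define a point of $\cP_\R$. We write $Q(Y)$ for its $K_\C$-orbit.

\begin{proposition}\label{count}
In this situation $n(Y)=\#(K^d\backslash Q(Y)_\R)$. Moreover,
$$N(X)=\max_Q\#(K^d\backslash Q_\R).$$
\end{proposition}

\begin{proof}
The centralizer of $Y$ in $\f g_\C$ lies in that of $Y^d$, so $Y$ is regular in $\f q$. Let $G_u$ be the compact form with Lie algebra $\f k+i\f p$. We identify $\cP$ with $\Ad(G_u)Y^d$, so that $\cP_\R=\cP\cap\f q^d$. Put
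$$\mathcal Z=\{z\in\cP:[z,\theta z]=0\}.$$
By Matsuki's theorems \cite{Ma1,Ma2} (see also \cite{BL}), each $K_\C$-orbit on $\cP$ meets $\mathcal Z$ in one $K$-orbit, and each $K^d$-orbit on $\cP_\R$ meets $\mathcal Z$ in one $K_H$-orbit. Therefore
$$K^d\backslash Q(Y)_\R\simeq(\Ad(K)Y^d\cap\f q^d)/K_H,$$
and Lemma~\ref{normal} gives the first assertion. The same theorems show that every $Q$ with real points is of the form $Q(Y)$.

Now let $Y$ be any normal element that is regular in $\f q$. Multiplying $Y_{\f p}$ by a large positive number makes $Y^d$ regular, and by Lemma~\ref{normal} it does not change $n(Y)$. The second assertion follows.
\end{proof}

In particular $N(X)$ is finite. The open $K_\C$-orbit contains $w(X)$ real orbits \cite{Ma1}, so $N(X)\ge w(X)$.

\section{Regular case: proof of Theorem~\ref{A}}\label{s3}

Let $\f b$ be maximal abelian in $\f q^d$, and let $M^d\exp(\f b)N^d$ be a minimal parabolic subgroup of $G^d$. Write $\f m+\f b+\f n$ for its Lie algebra and $\rho\in\f b^*$ for the half sum of the roots in $\f n$. We extend $\f b_\C$ to a Cartan subalgebra $\f j$ of $\f g_\C$. Choose simple roots $\Pi_{\f m}$ for $\f m_\C$, with half sum of positive roots $\rho_{\f m}$.

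For $\lambda\in\f b_\C^*$, let $\mathbb L_\lambda$ be the line bundle on $\cP_\R$ whose sections satisfy $u(gman)=a^{\lambda-\rho}u(g)$. Let $\cD_\lambda$ be the corresponding sheaf of algebraic twisted differential operators on $\cP$. The sections of $\mathbb L_\lambda$ have infinitesimal character $-(\lambda+\rho_{\f m})$.

\begin{fact}\label{poisson}
{\rm(1)} {\rm(\cite{FJ,BD})} For a Harish-Chandra module $V$, evaluation at the origin gives an isomorphism
$$\Hom_{\f g_\C,K^d}(V,C^\infty(X^d))\simeq\Hom_{\f h,K_H}(V,\C).$$
The functions that occur on the left have at most exponential growth.

{\rm(2)} {\rm(\cite{OS})} Let $\operatorname{Re}\lambda$ be dominant. The Poisson transform maps the distribution sections of\/ $\mathbb L_\lambda$ isomorphically onto the joint eigenfunctions on $X^d$ with parameter $\lambda$ and at most exponential growth.

{\rm(3)} {\rm(\cite{BB}, \cite[Chapter I]{Bi})} Suppose that $\langle\lambda+\rho_{\f m},\beta^\vee\rangle\notin\mathbb Z_{\le0}$ for all roots $\beta$ of\/ $\f j$ in $\f n_\C$. Then $U(\f g_\C)\to\Gamma(\cP,\cD_\lambda)$ is surjective, and $\Gamma$ is an equivalence from quasi-coherent $\cD_\lambda$-modules to $\Gamma(\cP,\cD_\lambda)$-modules.
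\end{fact}

The next two lemmas show that these facts apply to every regular infinitesimal character, with a single value of $\lambda$.

\begin{lemma}\label{dominant}
If $\operatorname{Re}\lambda$ is dominant and $\lambda+\rho_{\f m}$ is regular, then the hypothesis of Fact~{\rm\ref{poisson}(3)} holds.
\end{lemma}

\begin{proof}
Suppose not. Choose $\beta$ in $\f n_\C$ such that $\langle\lambda+\rho_{\f m},\beta^\vee\rangle$ is a negative integer, as large as possible. Then $\langle\rho_{\f m},\beta^\vee\rangle<0$, so $\langle\alpha,\beta^\vee\rangle<0$ for some $\alpha\in\Pi_{\f m}$. Hence $\beta^\vee+\alpha^\vee$ is the coroot of a root in $\f n_\C$. Its pairing with $\lambda+\rho_{\f m}$ is larger by one. This contradicts either regularity or the choice of $\beta$.
\end{proof}

Let $\mathbb D$ be the algebra of invariant differential operators on $X^d$, and $Z(\f g)$ the center of $U(\f g_\C)$.

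\begin{lemma}\label{scalar}
If $J\subset Z(\f g)$ is the kernel of a regular infinitesimal character, then $\dim\mathbb D/J\mathbb D\le1$.
\end{lemma}

\begin{proof}
Up to sign, $Z(\f g)\to\mathbb D$ is dual to the map
$$\f b_\C^*/W(\f b)\to\f j^*/W(\f j),\qquad\lambda\mapsto\lambda+\rho_{\f m}.$$
If $\lambda+\rho_{\f m}$ is regular, the composite $\f b_\C^*\to\f j^*/W(\f j)$ is an immersion at $\lambda$. So the fiber defined by $J$ is reduced, and we must show that it has at most one point. We may take $X^d$ irreducible. By \cite{He}, the map $Z(\f g)\to\mathbb D$ is surjective unless $X^d$ is of type EIII, EIV, EVII or EIX. The diagram $\Pi_{\f m}$ is $A_3$ in the first case and $D_4$ in the others.

In these cases, suppose that $\Lambda=\lambda+\rho_{\f m}$ is regular and $w\Lambda=\lambda'+\rho_{\f m}$ with $w\in W(\f j)$. Let $w_{\f m}$ be the longest element for $\f m_\C$. The diagram automorphism $\iota=-w_{\f m}\sigma$ fixes $\Lambda$ and $w\Lambda$, so it commutes with $w$ by regularity.

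The weight $\Lambda$ takes the value $1$ on the coroots of $\Pi_{\f m}$ and of $w^{-1}\Pi_{\f m}$. Both sets are therefore subdiagrams of the Dynkin diagram of the integral root system of $\Lambda$. That diagram is isomorphic to a proper subdiagram of the extended diagram of $E_6$, $E_7$ or $E_8$, so it contains at most one $D_4$. In type EIII, both copies of $A_3$ are reversed by $\iota$. If they were different, the diagram would have a node of valence four, or two branch nodes, or a subdiagram $A_3+A_3$. None of these occurs for $E_6$.

Thus $w\Pi_{\f m}=\Pi_{\f m}$. So $w$ commutes with $w_{\f m}$ and with $\sigma$, and it restricts to an element of $W(\f b)$ taking $\lambda$ to $\lambda'$.
\end{proof}

\begin{theorem}\label{upper}
Let $V$ be irreducible with regular infinitesimal character. Then $m(V)\le\#(K^d\backslash Q_\R)$ for some $K_\C$-orbit $Q$ on $\cP$.
\end{theorem}

\begin{proof}
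Assume $m(V)\ne0$. By Lemma~\ref{scalar}, $\mathbb D$ acts on $\Hom_{\f g_\C,K^d}(V,C^\infty(X^d))$ by one character. Choose its parameter $\lambda$ with $\operatorname{Re}\lambda$ dominant. Let $\mathcal Db_\lambda$ be the sheaf of distribution sections of $\mathbb L_\lambda$. By Fact~\ref{poisson} and Lemma~\ref{dominant}, $\mathcal V=\cD_\lambda\otimes_{U(\f g_\C)}V$ is a simple $K_\C$-equivariant $\cD_\lambda$-module, and
$$m(V)=\dim\Hom_{\cD_\lambda}(\mathcal V,\mathcal Db_\lambda)^{K^d}.$$

The support of $\mathcal V$ is the closure of one orbit $Q$. Away from the boundary $\partial Q$, the module $\mathcal V$ is the direct image of an irreducible equivariant twisted connection on $Q$. This connection has rank one. Indeed, its fiber at $x\in Q$ is an irreducible representation of the stabilizer $(K_\C)_x$, and the identity component acts by scalars. The stabilizer has an open orbit on the irreducible variety of Borel subalgebras contained in $x$. It is therefore the product of its identity component and a subgroup of a Borel group, and the latter has an eigenvector.

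Suppose that $\varphi:\mathcal V\to\mathcal Db_\lambda$ vanishes away from $\partial Q$, and let $0\ne v\in V$. The distribution $\varphi(v)$ has finite order, so it is killed by a power $\mathcal I^r$ of the ideal of $\partial Q$. Since $\mathcal V$ is simple and is not supported on $\partial Q$, the subsheaf $\mathcal I^rv$ is non-zero and generates $\mathcal V$. Hence $\varphi=0$.

So $\varphi$ is determined by its germs along $Q_\R$. Near a point of $Q_\R$, take real analytic coordinates in which $Q=\{z_1=\dots=z_c=0\}$. There $\mathcal V$ becomes the system
$$z_ju=0\quad(j\le c),\qquad \partial_ju=0\quad(j>c).$$
Its distribution solutions are the multiples of $\delta(z_1,\dots,z_c)$. The germs of homomorphisms thus form a local system of rank one on $Q_\R$. Each $K^d$-orbit carries at most one invariant section of it, up to a scalar.
\end{proof}

\begin{theorem}\label{lower}
For every $Y$ regular in $\f q$, there is an irreducible $V$ with regular infinitesimal character and $m(V)\ge n(Y)$.
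\end{theorem}

\begin{proof}
We take $Y$ normal and multiply $Y_{\f p}$ by a large number. Then $Y^d$ is regular, and the parabolic subgroup $P\subset G_\C$ defined by $Y^d$ lies in the parabolic subgroup $P_1$ defined by $Y_{\f p}$. Put $Q=Q(Y)$. We use the $\theta$-stable space $\f b$ containing $Y^d$, with $Y^d$ dominant.

Step 1. The group $\theta P_1$ is opposite to $P_1$, so the $K_\C$-orbit of $P_1$ in $G_\C/P_1$ is open. Let $j:\Omega\hookrightarrow\cP$ be its preimage. The intersection of $P$ with the Levi subgroup $P_1\cap\theta P_1$ is $\theta$-stable. Hence $Q$ is closed in $\Omega$.

Choose a dominant integral $\eta\in\f b^*$ that defines $P_1$ and satisfies $\theta\eta=-\eta$. Let $v$ be a highest weight vector of weight $\eta$, and $v^*$ a lowest weight vector of the dual module. Then $f(g)=\langle gv,\theta(g)v^*\rangle$ is a $K_\C$-invariant section of the line bundle of weight $2\eta$, and $\Omega=\{f\ne0\}$.

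Step 2. The stabilizer of $P$ in $\f k^d$ is
$$(\f m\cap\f k^d)+(\f b\cap\f k^d)+(\f n\cap\f k^d).$$
Consider its trace on the normal space of $Q_\R$. This trace vanishes on the first summand, which is compact, and on the last, which acts nilpotently. So there is a rational $\lambda_0\in\f b^*$ such that the stabilizer acts trivially on the tensor product of the fiber of $\mathbb L_{\lambda_0}$ with the determinant of the normal space. By $K_\C$-equivariance, the same holds for the Lie algebra of the stabilizer at every point of $Q_\R$.

A positive character of a group with finitely many components is determined by its differential. Therefore each $K^d$-orbit $O\subset Q_\R$ carries a non-zero invariant measure $\delta_O$ with values in $\mathbb L_{\lambda_0}$, and its density is semialgebraic. Each $\delta_O$ is a solution of
$$\mathcal M=\cD_{\lambda_0}/(\cD_{\lambda_0}\mathcal I_Q+\cD_{\lambda_0}\f k_\C)\qquad\text{on }\Omega,$$
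where $\mathcal I_Q$ is the ideal of $Q$. This module is the direct image of a connection of rank one on $Q$. It is simple and $K_\C$-equivariant.

Step 3. By the theory of $b$-functions \cite{Be}, the module $j_*(\mathcal Mf^s)$ is simple for $s$ outside a countable set. Also, $|f|^s\delta_O$ continues meromorphically from $\operatorname{Re}s\gg0$ as a distribution on $\cP_\R$. For generic $s>0$ we obtain $K^d$-equivariant maps
$$j_*(\mathcal Mf^s)\longrightarrow\mathcal Db_{\lambda_0+2s\eta},$$
one for each $O$. Their supports in $\Omega$ are disjoint, so they are linearly independent.

Finally, we tensor with a sufficiently ample equivariant line bundle on $\cP$ whose character is trivial on $M^d$, and take global sections. By Fact~\ref{poisson} and Proposition~\ref{count}, the resulting module $V$ has the required properties.
\end{proof}

Theorem~\ref{A} follows from Proposition~\ref{count} and Theorems~\ref{upper} and \ref{lower}.

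\section{Singular case 1: reduction to a Levi subgroup}\label{s4}

In Sections~\ref{s4}--\ref{s6}, $H=G^\sigma$ and $X$ is of quasi-split type. In this section all Lie algebras are complexified. We identify spaces with their duals by the Killing form.

We first recall Vogan's classification. Let $L$ be a connected, quasi-split, linear reductive group with maximal compact subgroup $K_L$. Let $MA$ be a Levi factor of a minimal parabolic subgroup, and $W$ the Weyl group of $\f a$. Let $\delta$ be a fine character of $M$, that is, one whose differential vanishes on the intersection with $[\f l,\f l]$. Its stabilizer $W_\delta$ contains the normal subgroup $W_\delta^0$ generated by the reflections in the good roots. For a split group, a root $\alpha$ is good if $\delta(\alpha^\vee(-1))=1$. For a complex group, all roots are good. The quotient $R_\delta=W_\delta/W^0_\delta$ is an elementary abelian $2$-group. We put
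$$\cS=\C[\f a]^{W_\delta^0},$$
and write $I(\delta,\nu)$ for the principal series and $A(\delta)$ for its set of fine $K_L$-types.

\begin{fact}\label{fine}
{\rm(1)} {\rm(\cite[Chapters 4 and 6]{Vo})} Each $\tau\in A(\delta)$ restricts to $M$ as the sum of the $W$-conjugates of $\delta$, each occurring once. The group $\widehat R_\delta$ acts simply transitively on $A(\delta)$. If $\operatorname{Re}\nu$ is dominant, the fine types generate $I(\delta,\nu)$.

{\rm(2)} {\rm(\cite{De})} Let $\tau,\tau'\in A(\delta)$ differ by $\chi\in\widehat R_\delta$. The matrix coefficients of $U(\f l)$ between $\tau$ and $\tau'$ in $I(\delta,\nu)$, as functions of $\nu$, span exactly the $\chi$-isotypic part of $\cS$.
\end{fact}

Let $\f t$ be a Cartan subalgebra of $\f k$, and let $\xi\in\f t$ have real eigenvalues. Write $\f g=\ub+\f l+\f u$ according to the sign of $\ad\xi$. The group $L=Z_G(\xi)$ is connected. We put
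$$\f s=\f l+\ub,\qquad d=\dim\f u_{\f k},\qquad Z^\#=Z\otimes\det\f u$$
for an $(\f l,K_L)$-module $Z$. As in \cite{KV}, $\cL_j(Z)$ is the $j$-th derived induction of $Z^\#$ from $(\f s,K_L)$ to $(\f g,K)$. Below, $\rho(\cdot)$ denotes half the sum of the positive $\f t$-weights.

\begin{fact}[{\cite[\S\S6.5--6.6]{Vo}, \cite[\S2]{SV}}]\label{vogan}
For every irreducible $V$ there is $\xi$ with $L$ quasi-split, and there is a principal series $I=I(\delta,\nu)$ of $L$, with $\delta$ fine and $\operatorname{Re}\nu$ dominant, such that:

{\rm(1)} $\cL_j(I)=0$ for $j\ne d$, and $V$ is a quotient of $\cL_d(I)$;

{\rm(2)} the highest weight of each $\tau\in A(\delta)$ is $\xi-\rho(\f u)+\omega_0$, where $\omega_0+2\rho(\f l_{\f k})$ lies in the convex hull of $W(\f l,\f t)\rho(\f l)$.
\end{fact}

We fix such data. Let $\zeta\in\f t$ have real eigenvalues, and let $|\f e|$ be the sum of the positive eigenvalues of $\zeta$ on a space $\f e$. For every weight $\xi-\rho(\f u)+\omega$ of $\tau\in A(\delta)$ we have
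\begin{equation}\label{window}
 \pm\omega(\zeta)\le\tfrac12\bigl(|\f l_{\f p}|-|\f l_{\f k}|\bigr).
\end{equation}
Indeed, we may take the plus sign and assume that $\zeta$ is dominant for $K_L$. Then Fact~\ref{vogan}(2) gives $\omega(\zeta)\le\omega_0(\zeta)\le\frac12|\f l|-|\f l_{\f k}|$.

We shall resolve $I$ by the projective modules $E_\tau=U(\f l)\otimes_{U(\f l_{\f k})}\tau$. Put
$$E=\bigoplus_{\tau\in A(\delta)}E_\tau,\qquad F=\bigoplus_{\tau\in A(\delta)}\tau.$$
For the standard filtration, $\gr E$ is the space of polynomial maps $\f l_{\f p}\to F$.

\begin{lemma}\label{free}
The algebra $\cS$ acts on $E$ by filtered endomorphisms, with the following properties.

{\rm(1)} $F$ is a direct sum of lines $F_w$, $w\in W/W_\delta^0$, and $M$ acts on $F_w$ by $w\delta$. At $y\in\f a$, the symbol of a homogeneous $f\in\cS$ acts on $F_w$ by $f(w^{-1}y)$.

{\rm(2)} $E$ is free over $\cS$, and $E\otimes_\cS\C_\nu\simeq I(\delta,\nu)$ if $\operatorname{Re}\nu$ is dominant.
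\end{lemma}

\begin{proof}
Fix embeddings $\tau\hookrightarrow I(\delta,\nu)$ in the compact picture. A map $E_\tau\to E_{\tau'}$ acts on them by a polynomial in $\nu$. The symbol of the map is an equivariant polynomial $\f l_{\f p}\to\Hom(\tau,\tau')$. By Fact~\ref{fine}(1), this symbol is determined by its $\delta$-entry on $\f a$, and that entry is the leading term of the polynomial in $\nu$. Thus Fact~\ref{fine}(2) identifies $\Hom(E_\tau,E_{\tau'})$ with the $\chi$-isotypic part of $\cS$, compatibly with degrees and composition.

Decompose $f\in\cS$ as $\sum_\chi f_\chi$, and let $f$ act on $E$ by the matrix with entries $f_\chi$. This is an action of the algebra $\cS$. On the $\delta$-isotypic part of $F$, the symbol at $y$ is a convolution operator on $\widehat R_\delta$. Its eigenlines are given by characters, and its eigenvalues are $f(r^{-1}y)$ for $r\in R_\delta$. Translation by $W$ gives (1).

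By \cite{KR}, the space $\Hom_{K_L}(\kappa,\gr E)$ is free over $\C[\f a]^W$ for each $K_L$-type $\kappa$, of rank
$$\dim\Hom_M(\kappa,F)=[W:W^0_\delta]\dim\Hom_M(\kappa,\delta).$$
It is therefore a graded maximal Cohen--Macaulay module over the polynomial ring $\cS$. So it is free over $\cS$, of rank $\dim\Hom_M(\kappa,\delta)$. Hence $E$ is free, and $E\otimes_\cS\C_\nu$ has the same $K_L$-multiplicities as $I(\delta,\nu)$. The sum of the chosen embeddings induces a map $E\otimes_\cS\C_\nu\to I(\delta,\nu)$. It is surjective by Fact~\ref{fine}(1), and so it is bijective.
\end{proof}

In this section, the hypothesis on $X$ enters through the following inequality.

\begin{fact}[\cite{BK}]\label{bk}
If $\f q$ contains a regular element of\/ $\f g$, then $|\f h|\le|\f q|$ for every semisimple $\zeta\in\f h$ with real eigenvalues.
\end{fact}

If $\sigma\xi=-\xi$, then $\sigma$ exchanges $\f u$ and $\ub$. The character $\det\f u_{\f p}$ of $K_L$ then restricts to a character $\varepsilon$ of $K_L\cap H$ with $\varepsilon^2=1$.

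\begin{theorem}\label{reduction}
Let $Z$ be a direct summand of $I$. If no $K$-conjugate of $\xi$ lies in $\f q$, then $m(\cL_d(Z))=0$. If $\sigma\xi=-\xi$, then
$$m(\cL_d(Z))=\dim\Hom_{\f l\cap\f h,K_L\cap H}(Z,\varepsilon).$$
\end{theorem}

\begin{proof}
Step 1. Put $X_\C=G_\C/G_\C^\sigma$ and $X_K=K_\C/K_\C^\sigma$. The latter is an irreducible closed subvariety of the affine variety $X_\C$. Let $\mathcal I$ be its ideal and $\mathcal N$ its normal bundle.

Let $\cC$ be the $(\f g,K)$-module induced from the trivial $(\f h,K_H)$-module. It is the space of $K$-finite distributions on $X$ supported on $K/K_H$. Equivalently, it is the space of global sections of $\cD/(\cD\mathcal I+\cD\f k)$ on $X_\C$. For the filtration by transversal order,
$$\gr\cC=\Gamma(X_K,\Sym\mathcal N),$$
and $\f p$ acts by multiplication. Frobenius reciprocity gives $m(V)=\dim H_0(\f g,K;\cC\otimes V)$. Its derived form \cite[Chapters II and V]{KV} is a spectral sequence
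$$H_p(\f g,K;\cC\otimes\cL_j(Z))\Longrightarrow H_{p+j}(\f s,K_L;\cC\otimes Z^\#).$$
By Fact~\ref{vogan}(1), we obtain
\begin{equation}\label{homology}
 m(\cL_d(Z))=\dim H_d(\f s,K_L;\cC\otimes Z^\#).
\end{equation}

Step 2. Let $S=L_\C\bar U$ be the parabolic subgroup with Lie algebra $\f s$, and put $S_K=S\cap K_\C$. It has finitely many orbits on $X_K$. Every Borel subgroup of $K_\C$ contains a $\sigma$-stable maximal torus. So each orbit $O$ contains a point $x=kK_\C^\sigma$ such that $\sigma_x=\Ad(k)\sigma\Ad(k)^{-1}$ preserves $\f t$. Write $\f g=\f h^x+\f q^x$ for the eigenspaces of $\sigma_x$, and put
$$\zeta=\xi+\sigma_x\xi.$$
Let $\f g(a,b)$ be the joint eigenspace of $\xi$ and $\sigma_x\xi$ with eigenvalues $a$ and $b$. It is $\theta$-stable, $\zeta$ acts on it by $a+b$, and $\sigma_x\f g(a,b)=\f g(b,a)$. Put
$$\f v=\bigoplus_{a>0,\ b>0}\f g(a,b).$$
The normal space $\mathcal N_O$ of $O$ in $X_K$ at $x$ is isomorphic to $\f v_{\f k}\cap\f q^x$ as a $\zeta$-module.

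Suppose that $\zeta=0$ for some orbit. Then that orbit is open. Moreover $\xi$ is $K_\C$-conjugate into $\f q$, and so it is $K$-conjugate into $\f q$, because its eigenvalues are real. We may then assume $\sigma\xi=-\xi$. The $S$-orbit of the origin in $X_\C$ is now an affine open set
$$\Omega\simeq\bar U\times L_\C/L_\C^\sigma.$$
All $S_K$-orbits in $\Omega_K=\Omega\cap X_K$ are open, so $\Omega_K$ is the unique open orbit.

If $\zeta\ne0$ for all orbits, we put $\Omega=\Omega_K=\emptyset$. In both cases $\zeta\ne0$ on each orbit outside $\Omega_K$. Let $\cC^\circ$ be the space of sections of our $\cD$-module over $\Omega$.

Step 3. We claim that restriction gives an isomorphism
\begin{equation}\label{restrict}
 H_*(\f s,K_L;\cC\otimes Z^\#)\ \simeq\ H_*(\f s,K_L;\cC^\circ\otimes Z^\#).
\end{equation}
By Lemma~\ref{free}(2), $I$ has a finite Koszul resolution by sums of copies of $E$. Since the restriction map is natural in $Z$, it suffices to prove \eqref{restrict} with $E_\tau$ in place of $Z$. The left side is then the homology of
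$$\bigl(\textstyle\bigwedge\ub\otimes\cC\otimes\tau\otimes\det\f u\bigr)^{K_L}.$$
We filter this complex by using the filtration of $\cC$ and giving degree $1$ to $\ub_{\f p}$ and degree $0$ to $\ub_{\f k}$. By Poincar\'e duality for $\ub_{\f k}$, the graded complex computes, up to a shift, the $S_K$-equivariant hypercohomology on $X_K$ of the Koszul complex
$$\mathcal K=\textstyle\bigwedge\ub_{\f p}\otimes\Sym\mathcal N\otimes\tau\otimes\det\f u_{\f p}.$$
The same holds for $\cC^\circ$ and $\Omega_K$. The filtrations are exhaustive and bounded below. So it is enough to show that the equivariant local cohomology of $\mathcal K$ vanishes along each orbit $O$ with $\zeta\ne0$.

Let $B_x$ be the stabilizer of $x$ in $S_K$. Filtering local cohomology by pole order, we are reduced to proving
\begin{equation}\label{local}
 H^*\bigl(B_x,\ \mathcal K_x\otimes\Sym\mathcal N_O\otimes\det\mathcal N_O\bigr)=0.
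\end{equation}
The Lie algebra of $B_x$ contains $\zeta$ and lies in the sum of the $\f g(a,b)$ with $a,b\le0$. Thus $\zeta$ is central in a Levi factor and has positive eigenvalues on the dual of the nilradical. Hence \eqref{local} holds if $\zeta$ has only positive eigenvalues on the homology of the coefficients. That homology is
$$
 \textstyle\bigwedge(\ub_{\f p}\cap\f h^x)\otimes\Sym\bigl(\f p/(\ub_{\f p}+\f h^x_{\f p})\bigr)
 \otimes\tau\otimes\det\f u_{\f p}\otimes\Sym\mathcal N_O\otimes\det\mathcal N_O .
$$
We bound the eigenvalues factor by factor.
\begin{itemize}
\item On the exterior algebra they are at least $-|\f v_{\f p}\cap\f h^x|$.
\item On both symmetric algebras they are non-negative, since only $a,b\ge0$ occur.
\item On $\det\mathcal N_O$ the eigenvalue is $|\f v_{\f k}\cap\f q^x|$.
\item On $\tau\otimes\det\f u_{\f p}$ they are at least $\langle\xi,\zeta\rangle+\frac12(|\f v_{\f p}|-|\f v_{\f k}|)$.
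\end{itemize}
For the last item, note that the weights are $\xi+\rho(\f u_{\f p})-\rho(\f u_{\f k})+\omega$. The part of $\f u_{\f p}$ with $b<0$ contributes nothing to the trace of $\zeta$, by the symmetry $(a,b)\mapsto(-b,-a)$. The part with $b=0$ contributes $|\f l_{\f p}|$, as we see by applying $\sigma_x$. Thus $2\rho(\f u_{\f p})(\zeta)=|\f v_{\f p}|+|\f l_{\f p}|$, and similarly for $\f u_{\f k}$. Now apply \eqref{window}.

The sum of these bounds is
$$\tfrac12\langle\zeta,\zeta\rangle+\tfrac12\bigl(|\f v\cap\f q^x|-|\f v\cap\f h^x|\bigr).$$
Only the spaces $\f g(a,a)$ contribute to the difference in parentheses, so that difference equals $|\f q^x|-|\f h^x|$. It is non-negative by Fact~\ref{bk}. Since $\zeta\ne0$, the sum is positive. This proves \eqref{local} and \eqref{restrict}.

Step 4. If $\Omega$ is empty, the proof is complete. Otherwise, with $\bar U_K=\bar U\cap K_\C$, the set $\Omega_K$ is the product of $\bar U_K$ and the complexification of $K_L/(K_L\cap H)$. Accordingly $\cC^\circ=\cC_U\otimes\cC_L$. Here $\cC_U$ is the $\cD$-module direct image of $\mathcal O_{\bar U_K}$ in $\bar U$, and $\cC_L$ is induced from the $(\f l\cap\f h,K_L\cap H)$-module $\varepsilon$. The character $\varepsilon$ appears because the lowest piece of $\cC_U$ is $\mathcal O(\bar U_K)\otimes\det\ub_{\f p}$, while that of $\cC^\circ$ is $\mathcal O(\Omega_K)$.

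The $\ub$-cohomology of $\cC_U$ is its de Rham cohomology. This is $\C$ in degree $\dim\f u_{\f p}$, with trivial action of $\f l$. So $H_*(\ub,\cC^\circ)$ is $\cC_L\otimes\det\ub$, placed in degree $d$. Consequently
$$H_d(\f s,K_L;\cC^\circ\otimes Z^\#)=H_0(\f l,K_L;\cC_L\otimes Z).$$
The theorem follows from \eqref{homology}, \eqref{restrict} and Frobenius reciprocity.
\end{proof}

\section{Singular case 2: principal series}\label{s5}

We keep the data of Section~\ref{s4}, assume $\sigma\xi=-\xi$, and return to real Lie algebras. In this section $\f a_{\f q}$ is maximal abelian in $\f l\cap\f p\cap\f q$.

\begin{lemma}\label{regular}
The space $\f a_{\f q}$ contains a regular element of\/ $\f l$.
\end{lemma}

\begin{proof}
Let $\f z$ be its centralizer in $\f l$. Since $\f l$ is quasi-split, $[\f z,\f z]$ has no compact factor, so it is generated by its intersection with $\f p$. By the maximality of $\f a_{\f q}$, this intersection lies in $\f h$. Thus $[\f z,\f z]\subset\f h$, and $\f z\cap\f q$ is central in $\f z$. A Cartan subspace of $\f q$ containing $i\xi$ and $\f a_{\f q}$ is therefore centralized by $\f z$. As $X$ is of quasi-split type, $\f z$ is abelian.
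\end{proof}

We take for $\f a$ the centralizer of $\f a_{\f q}$ in $\f l_{\f p}$. The involution $\gamma=-\sigma$ of $\f a$ has fixed space $\f a_{\f q}$, so it preserves a Weyl chamber. The stabilizer of $\f a_{\f q}$ in $W$ is the centralizer $W^\gamma$.

Pass to a finite covering $L'\times L''$ of $L$ that is a product of a central factor and of simple groups with simply connected complexifications. Here $L'$ is the product of the $\sigma$-stable simple factors. The group $L''$ consists of the central factor and the pairs of factors exchanged by $\sigma$. For the rest of this section, $\f a$, $\f a_{\f q}$, $M$, $W$, $\delta$, $E$, $F$ and $\cS$ refer to $L'$.

The next lemma prevents two different families of invariant functionals from meeting at a singular parameter. It is here that we need the full group $G^\sigma$.

\begin{lemma}\label{single}
The elements $w\in W$ such that $w\delta=\varepsilon$ on $M^\sigma$ lie in a single double coset $W^\gamma w_0W_\delta^0$.
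\end{lemma}

\begin{proof}
We may assume that $L'$ is simple and, replacing $\delta$ by a conjugate, that $w_0=1$ satisfies the condition. There is nothing to prove if $\gamma=1$. If $L'$ is complex, then $W_\delta^0=W$. In the remaining cases the restricted root system has a non-trivial diagram automorphism. So $L'$ is split, of type $A_n$ $(n\ge2)$, $D_n$ $(n\ge4)$ or $E_6$. Its maximal compact subgroup is semisimple, and hence $\varepsilon$ is trivial on $M^\sigma$.

Let $\mathsf P$ and $\mathsf Q$ be the weight and root lattices. The character group of $M$ is $\mathsf P/2\mathsf P$. The characters that are trivial on $M^\sigma$ form the image of $(1+\gamma)\mathsf P$.

In type $D_n$, we may take $\gamma$ to be the sign change of $e_n$. The image of $(1+\gamma)\mathsf P$ is then $\{0,e_n\}$. If $\delta=0$, then $W^0_\delta=W$. If $\delta=e_n$, the condition forces $we_n=\pm e_n$, so $w\in W^\gamma$.

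In types $A_n$ and $E_6$, we have $(1+\gamma)\mathsf P\subset\mathsf Q$. Represent $\delta$ and $w\delta$ by $2x$ and $2x'$ in $(1+\gamma)\mathsf P$. Fix a $\gamma$-stable positive system. After multiplying $w$ on the right by an element of $W_\delta^0$, we may assume that $w$ maps the positive good roots for $\delta$ to those for $w\delta$. Then $r=w^{-1}\gamma w\gamma$ preserves the positive good roots for $\delta$.

Write $wx=x'+\eta$ with $\eta\in\mathsf P$. Then $2\eta\in\mathsf Q$, and therefore
$$rx-x=w^{-1}(\gamma\eta-\eta)\in\mathsf Q.$$
The stabilizer of $x$ in the affine Weyl group $W\ltimes\mathsf Q$ is generated by reflections. Hence $r\in W^0_\delta$. Since $r$ preserves the positive good roots, $r=1$, and so $w\in W^\gamma$.
\end{proof}

Let $C$ be the projection to $L'$ of the preimage of $K_L\cap H$. It is a compact group containing $M^\sigma$. Let $W_C\subset W^\gamma$ be the group induced by the normalizer of $\f a_{\f q}$ in $C$.

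The module $I$ is a tensor product of principal series of the factors. As $\operatorname{Re}\nu$ is dominant, each of them is a direct sum of Langlands standard modules. So $I$ is a direct sum of modules $Z=Z'\boxtimes Z''$ that are tensor products of standard modules.

\begin{theorem}\label{bottom}
For each such summand,
$$\dim\Hom_{\f l\cap\f h,K_L\cap H}(Z,\varepsilon)\le[W^\gamma:W_C].$$
\end{theorem}

\begin{proof}
Step 1. By the Langlands classification, the space of maps from a standard module to the contragredient of a standard module has dimension at most one. Applying this to each pair of exchanged factors, we get $\dim\Hom_{\f l''\cap\f h}(Z'',\C)\le1$. It therefore suffices to bound
$$\dim\Hom_{\f l'\cap\f h,C}(I',\varepsilon').$$
Here $I'$ is the principal series of $L'$, and $\varepsilon'$ is a character of the component group of $C$ that agrees with $\varepsilon$ on $M^\sigma$.

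By Lemma~\ref{free}(2), this space is dual to the fiber at $\nu$ of the $\cS$-module $H_0(\f l'\cap\f h,C;E\otimes\varepsilon'^{-1})$. The associated graded module is a quotient of
$$\mathcal G=\bigl(\C[\f l'\cap\f p\cap\f q]\otimes F\otimes\varepsilon'^{-1}\bigr)^C.$$
So it is enough to generate $\mathcal G$ over $\cS$ by $[W^\gamma:W_C]$ homogeneous elements.

Step 2. Let $F'\subset F$ be the subspace on which $M\cap C$ acts by $\varepsilon'$. An element of $\mathcal G$ is determined by its restriction to $\f a_{\f q}$, and this restriction has values in $F'$. We apply \cite{KR} to the action of $C$ on $\f l'\cap\f p\cap\f q$, which is the isotropy representation for the Cartan decomposition of $(\f l')^{\sigma\theta}$. It shows that $\mathcal G$ is free over $\C[\f a_{\f q}]^{W^\gamma}$, of rank
$$[W^\gamma:W_C]\dim F'.$$

Step 3. By Lemma~\ref{single}, $F'$ is a sum of lines $F_w$ with $w\in W^\gamma w_0$. Put $W_1=w_0W^0_\delta w_0^{-1}$. Then $\dim F'\le[W^\gamma:W_1^\gamma]$. By Lemma~\ref{free}(1), the algebra $\cS$ acts on $\mathcal G$ through the restriction map
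$$\cS\simeq\C[\f a]^{W_1}\longrightarrow\mathcal A:=\C[\f a_{\f q}]^{W_1^\gamma}.$$
We may assume $F'\ne0$. The proof of Lemma~\ref{single} then shows that $\gamma$ normalizes the reflection group $W_1$. It also fixes a regular vector. By Springer's theory of regular elements \cite[\S6]{Sp}, the restriction map is surjective and $\mathcal A$ is a polynomial ring. The same holds with $W$ in place of $W_1$, so the action of $\mathcal A$ extends the action of $\C[\f a_{\f q}]^{W^\gamma}$ in Step~2.

Thus $\mathcal G$ is a graded maximal Cohen--Macaulay module over $\mathcal A$. It is therefore free over $\mathcal A$, of rank
$$\frac{[W^\gamma:W_C]\dim F'}{[W^\gamma:W_1^\gamma]}\le[W^\gamma:W_C].\qedhere$$
\end{proof}

\section{Proof of Theorem~\ref{B}}\label{s6}

By Theorem~\ref{A}, the value $N(X)$ is attained. It remains to prove the upper bound.

Let $V$ be irreducible with $m(V)\ne0$. By Fact~\ref{vogan}, it is a quotient of $\cL_d(I)$. By Theorem~\ref{reduction}, we may conjugate the data by $K$ so that $\sigma\xi=-\xi$. Then $V$ is a quotient of $\cL_d(Z)$ for one of the summands $Z$ in Theorem~\ref{bottom}. Hence
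$$m(V)\le m(\cL_d(Z))\le[W^\gamma:W_C].$$

By Lemma~\ref{regular}, there is a regular element $y'+y''$ of $\f l$ with $y'\in\f a_{\f q}\subset\f l'$ and $y''\in\f l''\cap\f p\cap\f q$. The elements
$$Y_w=i\xi+wy'+y''\qquad(w\in W^\gamma)$$
are normal, regular in $\f q$, and conjugate under $K$. An element of $K_H$ that carries $Y_w$ to $Y_{w'}$ fixes $\xi$. So it lies in $K_L\cap H$, and it follows that $w'\in W_Cw$. By Lemma~\ref{normal},
$$[W^\gamma:W_C]\le n(Y_1)\le N(X).$$
This proves Theorem~\ref{B}. \qed

\section{Examples}\label{s7}

\begin{example}\label{ex1}
Let $n=p+q$, and let $X$ be $SL(n,\R)/SO(p,q)$ or $SL(n,\C)/SU(p,q)$. Both spaces are of quasi-split type. We regard $X$ as the space of symmetric or Hermitian forms of signature $(p,q)$ and fixed determinant. Then $n(Y)$ is the number of $Z_G(Y)$-orbits of forms for which $Y$ is self-adjoint.

Suppose that $Y$ has $s$ pairs of non-real eigenvalues. Each pair contributes a plane of signature $(1,1)$, and an orbit is determined by the signs of the form on the remaining $n-2s$ eigenlines. Thus $n(Y)=\binom{n-2s}{p-s}$, and Theorem~\ref{B} gives
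$$\max_V m(V)=\binom np.$$
\end{example}

\begin{example}\label{ex2}
Let $G=SL(3,\R)$, and let $\sigma$ be conjugation by the antidiagonal permutation matrix. Then $G^\sigma\simeq GL(2,\R)$. We take for $H$ its identity component.

A regular semisimple element of $\f q\simeq\R^2\oplus(\R^2)^*$ is a pair $(v,\phi)$ with $\phi(v)\ne0$. The number $\phi(v)$ depends only on the $G$-conjugacy class, and $SL(2,\R)$ is transitive on each non-zero level set. So $N(G/H)=1$.

The upper triangular subgroup has an open orbit on $G/G^\sigma$, with stabilizer $\{\operatorname{diag}(t,t^{-2},t)\}$. The non-trivial character of $G^\sigma/H$ restricts to this stabilizer as $\sgn t$. Now consider the unitary principal series induced from $(1,\sgn,1)$ and from $(\sgn,1,1)$. They are irreducible and isomorphic, say to $V$.

We integrate over the open orbit, continue meromorphically in the parameter, and take the leading coefficient. The first realization gives a non-zero $G^\sigma$-invariant functional on $V$. The second gives a non-zero functional that transforms by the non-trivial character. Hence
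$$m(V)\ge2>N(G/H).$$
The infinitesimal character of $V$ is zero. So neither regularity in Theorem~\ref{A} nor the condition $H=G^\sigma$ in Theorem~\ref{B} can simply be dropped.
\end{example}

\end{document}
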